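\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\DF}[1]{\textbf{#1}}
\newcommand{\nato}{\mathbb{N}_0}
\newcommand{\ems}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1:} \textit{#2}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Variable degeneracy in directed hypergraphs and their covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study colorings of directed hypergraphs whose color classes are degenerate with respect to out-degrees. The degeneracy bound may depend on the vertex and on the color, and colors may correspond to each other as in DP-coloring. Assuming only that the bounds at each vertex add up to at least its out-degree, we determine all instances that have no coloring. In every other instance, each partial coloring can be turned into a full one without making any color class smaller. This strengthens the partition theorem of Schweser and Stiebitz for hypergraphs and contains the later characterizations for DP-colorings of graphs and for digraphs. For digraphs, the hypothesis on the in-degrees disappears. The colorings can be found in polynomial time, whereas the problem is NP-complete if the matching condition on the cover is relaxed to what greedy coloring needs.
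\end{abstract}

\section{Introduction and main results}

Borodin \cite{Bor} and Bollob\'as and Manvel \cite{BM} extended Brooks' theorem \cite{Brooks} from independent sets to degenerate subgraphs. Borodin, Kostochka and Toft \cite{BKT} allowed the degeneracy bound to vary with the vertex and the part. They described all simple graphs that have no partition although the bounds at each vertex add up to at least its degree. Schweser and Stiebitz \cite{SS1} did the same for hypergraphs (Theorem~\ref{thm:SS} below).

This work has since been continued in three separate directions. Kostochka, Schweser and Stiebitz \cite{KSS} treated DP-colorings of multigraphs. Bang-Jensen, Schweser and Stiebitz \cite{BSS}, and more generally Gon\c{c}alves, Picasarri-Arrieta and Reinald \cite{GPR}, treated digraphs. Both of these papers bound the in-degrees as well as the out-degrees, and both let a vertex of small in-degree or of small out-degree witness degeneracy. Finally, Schweser and Stiebitz \cite{SS2} showed that the parts of a hypergraph partition can be chosen successively of maximum order, extending theorems of Catlin \cite{Cat} and Matamala \cite{Mat}. For proper colorings of graphs, Kostochka and Nakprasit \cite{KN} and Bernshteyn and Conley \cite{BC} controlled the sizes of all classes at once. For lower bounds on the number of partitions, which we do not pursue, see \cite{CFLSW}.

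We prove one theorem that goes further in all three directions. It holds for DP-colorings of directed hypergraphs, it involves out-degrees only, and it controls the sizes of all classes. The proof does not rely on any of the earlier characterizations.

\subsection{Directed hypergraphs, basic concepts}

A \DF{dihypergraph} $D$ has a finite non-empty set $V(D)$ of vertices and a finite set of \DF{arcs}. Each arc $a$ has a \DF{tail} $t(a)\in V(D)$ and a non-empty set $h(a)\subseteq V(D)\sm\{t(a)\}$ of \DF{heads}. We put $i(a)=\{t(a)\}\cup h(a)$. Parallel arcs are allowed. An arc with one head is \DF{ordinary}, any other arc is a \DF{hyperarc}, and a \DF{digraph} is a dihypergraph without hyperarcs. The \DF{out-degree} $d^+_D(v)$ is the number of arcs with tail $v$, and $\mu(v,u)$ is the number of ordinary arcs from $v$ to $u$. For $U\subseteq V(D)$, the dihypergraph $D[U]$ has vertex set $U$ and all arcs $a$ with $i(a)\subseteq U$.

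Distances, strong connectivity and strong components refer to the digraph that has an arc from $t(a)$ to each head of each arc $a$. A strong component is \DF{terminal} if it contains the heads of all arcs whose tail it contains. In the \DF{underlying graph} $G(D)$, two distinct vertices are adjacent if they lie in a common set $i(a)$. The \DF{blocks} of $D$ are the dihypergraphs $D[U]$ for which $U$ is the vertex set of a block of $G(D)$. Every arc belongs to exactly one block. If $D$ is strongly connected, then so are its blocks, because a path of $G(D)$ with both ends in a block stays in that block.

A hypergraph $H$ may have parallel edges, and each edge $e$ is incident with a set $i(e)$ of at least two vertices. We turn $H$ into a dihypergraph $D(H)$ by replacing each edge $e$ with the $|i(e)|$ arcs that have a tail $v\in i(e)$ and the head set $i(e)\sm\{v\}$. Degrees in $H$ then become out-degrees in $D(H)$.

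\subsection{Covers and degeneracy}

The following is the directed form of the covers used in DP-coloring \cite{DP,BK}. A \DF{cover} of $D$ assigns to the vertices pairwise disjoint, finite, non-empty sets $X_v$ of \DF{colors}, and to each arc $a$ a family of pairwise disjoint sets, the \DF{lifts} of $a$. Each lift of $a$ consists of one color from $X_v$ for every $v\in i(a)$. We write $X=\bigcup_v X_v$ and use the same letter for the cover.

A set $T\subseteq X$ is a \DF{partial transversal} if it meets every $X_v$ at most once, and a \DF{transversal} if it meets every $X_v$ exactly once. Its color at $v$ is $T(v)$. We write $T+x$ and $T-x$ for adding and deleting a color. Let $v\in i(a)$ and $x\in X_v$. The arc $a$ \DF{blocks} $x$ in $T$ if it has a lift $m$ with $x\in m\subseteq T+x$. Let $d_T(x)$ be the number of arcs with tail $v$ that block $x$ in $T$. An arc blocks at most one color of $X_v$, so
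\begin{equation}\label{eq:greedy}
\sum_{x\in X_v}d_T(x)\le d_D^+(v).
\end{equation}

A \DF{configuration} is a triple $(D,X,f)$, where $X$ is a cover of $D$ and $f:X\to\nato$. We write $f(Y)=\sum_{x\in Y}f(x)$. The configuration is \DF{degree-feasible} if $f(X_v)\ge d_D^+(v)$ for all $v$. A partial transversal $T$ is \DF{strictly $f$-degenerate} if every non-empty $K\subseteq T$ contains a color $x$ with $d_K(x)<f(x)$. Equivalently, $T$ has a \DF{good order}, that is, a linear order in which $d_{T_{<x}}(x)<f(x)$ for all $x\in T$, where $T_{<x}$ is the set of colors before $x$. The configuration is \DF{colorable} if it has a strictly $f$-degenerate transversal.

The \DF{components} of a cover are those of the hypergraph on $X$ whose edges are the lifts. A set $R\subseteq X$ \DF{dominates} $T$ if every component contains at least as many colors of $R$ as of $T$.

\subsection{Partitions}

Let $f=(f_1,\ldots,f_p):V(D)\to\nato^p$. A \DF{partial $f$-partition} of $D$ is a sequence $(V_1,\ldots,V_p)$ of disjoint vertex sets such that every non-empty $U\subseteq V_j$ contains a vertex $v$ with $d^+_{D[U]}(v)<f_j(v)$. It is an \DF{$f$-partition} if the sets cover $V(D)$. For a hypergraph $H$, these terms refer to $D(H)$.

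Partitions are a special case of transversals. In the \DF{product cover}, $X_v=\{v\}\times\{1,\ldots,p\}$, the lifts of $a$ are the sets $i(a)\times\{j\}$, and the color $(v,j)$ has the value $f_j(v)$.

Let $\mathbf 1_j$ be the $j$th unit vector, and let $rG$ be the graph $G$ with each edge taken $r$ times. For a connected hypergraph $H$, the pair $(H,f)$ is a \DF{hard pair} if $f$ is a sum of functions $f_B$, one for each block $B$ and zero outside $B$, each of which has one of the following forms on $B$:
\begin{itemize}
\item $f_B(v)=d_B(v)\mathbf 1_j$ for some fixed $j$;
\item $B=rK_n$ and $f_B\equiv r(n_1,\ldots,n_p)$ with $n_j\in\nato$ and $\sum_j n_j=n-1$;
\item $B=rC_n$ with $n$ odd and $f_B\equiv r(\mathbf 1_j+\mathbf 1_k)$ with $j\ne k$.
\end{itemize}

\begin{theorem}[Schweser and Stiebitz \cite{SS1}]\label{thm:SS}
Let $H$ be a connected hypergraph with $\sum_jf_j(v)\ge d_H(v)$ for all $v$. Then $H$ has an $f$-partition if and only if $(H,f)$ is not a hard pair.
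\end{theorem}

\subsection{Problem and main result}

We want to know which degree-feasible configurations are colorable. As in \cite{KSS}, one color of an obstruction may be blown up into several. A \DF{cell} at $v$ is a non-empty set $Y\subseteq X_v$, and $[Y]$ is the function on $X_v$ that equals $1/|Y|$ on $Y$ and $0$ elsewhere. Cells $Y$ at $v$ and $Z$ at $u\neq v$ are \DF{linked} if $|Y|=|Z|$ and every set $\{y,z\}$ with $y\in Y$ and $z\in Z$ is a lift of exactly $\mu(v,u)/|Y|$ arcs from $v$ to $u$ and of exactly $\mu(u,v)/|Y|$ arcs from $u$ to $v$.

Let $B$ be a block. A \DF{layer} of $B$ is a family of cells $Y_v$, one at each vertex of $B$, with two properties. First, $Y_u$ and $Y_v$ are linked whenever an ordinary arc joins $u$ and $v$. Second, $\bigcup_{v\in i(a)}Y_v$ is a lift of $a$ for every hyperarc $a$ of $B$. We call $B$ \DF{uniform} if it is a digraph and each vertex $v$ has an integer $r_v\ge1$ with $\mu(v,u)=r_v$ for all neighbors $u$ of $v$ in $G(B)$. For a function $f_B:X\to\nato$ that vanishes outside the colors of $B$, we define three types.
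\begin{itemize}
\item[(M)] There is a layer $(Y_v)$ such that $f_B=d_B^+(v)[Y_v]$ on each $X_v$.
\item[(K)] $B$ is uniform and $G(B)=K_n$ with $n\ge3$. There are $q\ge2$ disjoint layers $(Y^j_v)$ and positive integers $n_1,\ldots,n_q$ with sum $n-1$ such that $f_B=r_v\sum_j n_j[Y_v^j]$ on each $X_v$.
\item[(C)] $B$ is uniform and $G(B)$ is a cycle $v_0v_1\ldots v_{n-1}$ with $n\ge4$. Put $v_{k+n}=v_k$. For $k\in\mathbb Z_{2n}$ there are cells $Y_k$ at $v_k$ such that $Y_k\cap Y_{k+n}=\ems$, the cell $Y_k$ is linked to $Y_{k+n+1}$, and $f_B=r_{v_k}([Y_k]+[Y_{k+n}])$ on $X_{v_k}$.
\end{itemize}
In (C), the cells form two layers if $n$ is odd, and they wind twice around the cycle if $n$ is even. A configuration $(D,X,f)$ is \DF{hard} if $D$ is strongly connected and $f=\sum_Bf_B$, where $B$ runs through the blocks of $D$ and each $f_B$ is of type (M), (K) or (C).

\begin{theorem}\label{thm:main}
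For a degree-feasible configuration $(D,X,f)$, the following statements are equivalent.
\begin{itemize}
\item[\upshape(a)] No terminal strong component of $D$ induces a hard configuration.
\item[\upshape(b)] The configuration is colorable.
\item[\upshape(c)] Every strictly $f$-degenerate partial transversal is dominated by a strictly $f$-degenerate transversal.
\end{itemize}
\end{theorem}

In a product cover, linked cells at the ends of an arc are single colors with the same index $j$. Hence type (C) occurs only for odd $n$. The hard configurations are then given by the three forms listed before Theorem~\ref{thm:SS}, with $d_B^+$ in place of $d_B$ and with uniform blocks and factors $r_v$ in place of $rK_n$, $rC_n$ and $r$. In $D(H)$ we have $\mu(v,u)=\mu(u,v)$, so $r_v$ is constant on a block. Thus Theorem~\ref{thm:SS} is the equivalence of (a) and (b) for the product cover of $D(H)$.

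\section{Proof of Theorem \ref{thm:main}}

We first show that hard configurations are obstructions and that (b) implies (c). The main work is then to show that there are no other obstructions.

\begin{proposition}\label{prop:hard}
A hard configuration is not colorable.
\end{proposition}

\begin{proof}
Suppose that a transversal $R$ has a good order. For $x=R(v)$, let $d^B(x)$ be the number of arcs of the block $B$ that have tail $v$ and block $x$ in $R_{<x}$. Since $\sum_Bd^B(x)<\sum_Bf_B(x)$, we can choose a block $B(v)$ containing $v$ with $d^{B(v)}(x)<f_{B(v)}(x)$. Some block $B$ satisfies $B(v)=B$ for all its vertices $v$. Otherwise we could pass from each block $B$ to a vertex $v$ with $B(v)\ne B$, and from $v$ to $B(v)$, and so walk forever without turning back in the tree of vertex--block incidences.

Thus $d^B(x)<f_B(x)$ for all colors $x$ of $R$ on $B$. In particular, these colors lie in the cells that define $f_B$. In type (M), the last of them has $d^B(x)=f_B(x)$. In type (K), some layer $j$ contains more than $n_j$ of them, and the last of these has $d^B(x)\ge f_B(x)$. In type (C), $R$ cannot meet both $Y_k$ and $Y_{k+n+1}$, since the later of the two colors would have $d^B(x)\ge f_B(x)$. So if $R$ meets $Y_k$, then it meets $Y_{k+1}$, and eventually $Y_{k+n}$. Each case is contradictory.
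\end{proof}

Part (b) of the next proposition is proved by comparison with a fixed coloring, an idea used for a single part in \cite{SS2}.

\begin{proposition}\label{prop:exchange}
Let $(D,X,f)$ be degree-feasible.
\begin{itemize}
\item[\upshape(a)] It is colorable if and only if each terminal strong component induces a colorable configuration.
\item[\upshape(b)] If it is colorable, then statement {\upshape(c)} of Theorem~\ref{thm:main} holds.
\end{itemize}
\end{proposition}

\begin{proof}
Necessity in (a) is clear. For sufficiency, color the vertices outside the terminal components first, in order of decreasing distance to these components. When $v$ is reached, some arc with tail $v$ has an uncolored head. Hence \eqref{eq:greedy} is strict for the current set $T$, and some $x\in X_v$ has $d_T(x)<f(x)$. Then append colorings of the terminal components in good orders. They remain good because no arc leaves these components.

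For (b), fix a transversal $R$ with a good order. Let $T$ be a strictly $f$-degenerate partial transversal with no color at $u$. It suffices to dominate $T$ by a larger one. If $d_T(x)<f(x)$ for some $x\in X_u$, take $T+x$. Otherwise \eqref{eq:greedy} gives $d_T(x)=f(x)$ for all $x\in X_u$. Let $x=R(u)$. As $d_{R_{<x}}(x)<d_T(x)$, some arc with tail $u$ has a lift $m$ with $x\in m\subseteq T+x$ that contains a color $y\ne x$ outside $R_{<x}$. Since $d_{T-y}(x)<f(x)$, the set $T'=T-y+x$ is strictly $f$-degenerate. It has as many colors in each component as $T$.

Repeat this step with $T'$ and the vertex $v$ of $y$. If $y\notin R$, then $|T'\cap R|>|T\cap R|$. If $y\in R$, then $|T'\cap R|=|T\cap R|$ and $R(v)$ comes after $R(u)$. So a color can be added after at most $|V(D)|^2$ steps.
\end{proof}

Now let $(D,X,f)$ be degree-feasible, with $D$ strongly connected and of order at least two. We will minimize a potential and then the number of bad components, as is familiar from \cite{Lov,Bor,BM}. To compensate for the missing in-degree condition, we weight the arcs by a stationary distribution, as Knox and \v{S}\'amal \cite{KS} did for majority colorings.

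Consider the random walk that leaves a vertex along a uniformly chosen arc with that tail and goes to a uniformly chosen head. It is irreducible. Dividing its stationary probability at $v$ by $d_D^+(v)$ gives numbers $\pi_v>0$ such that
\begin{equation}\label{eq:pi}
\sum_{a:\,v\in h(a)}w(a)=\pi_vd_D^+(v)\quad\text{for all }v,\qquad\text{where } w(a)=\frac{\pi_{t(a)}}{|h(a)|}.
\end{equation}
Fix any positive solution of \eqref{eq:pi}, and put $g(x)=\pi_vf(x)$ for $x\in X_v$.

For each lift $m$ of each arc $a$, draw a directed edge of weight $w(a)$ from the color of $m$ at $t(a)$ to every other color of $m$. We call these edges \DF{strands}. For a partial transversal $T$, let $o_T(x)$ be the total weight of the strands from $x$ to $T$, and $\iota_T(x)$ that of the strands from $T$ to $x$. Since lifts are disjoint, an arc $a$ with tail $v$ has at most $|h(a)|$ strands from $X_v$ to $T$, and an arc with head $v$ has at most one strand from $T$ to $X_v$. Hence
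\begin{equation}\label{eq:sums}
\sum_{x\in X_v}o_T(x)\le g(X_v)\qquad\text{and}\qquad\sum_{x\in X_v}\iota_T(x)\le g(X_v).
\end{equation}
If equality holds in both, then every arc incident with $v$ has a strand between $X_v$ and $T$. Also, $o_T(x)\ge\pi_vd_T(x)$ for $x\in X_v$, with equality only if every strand from $x$ to $T$ belongs to a lift contained in $T+x$.

\begin{theorem}\label{thm:strong}
Let $(D,X,f)$ be degree-feasible and not hard, where $D$ is strongly connected and of order at least two. Then there is a strictly $f$-degenerate transversal $R$ with $o_R(x)+\iota_R(x)\le2g(x)$ for all $x\in R$.
\end{theorem}

\begin{proof}
For a transversal $R$, let $\Phi(R)$ be the total weight of the strands inside $R$ minus $2g(R)$. Call $R$ \DF{optimal} if it minimizes $\Phi$ among the transversals on which $f$ is positive. Such transversals exist, since $f(X_v)\ge d_D^+(v)\ge 1$. Put
$$\varepsilon_R(x)=o_R(x)+\iota_R(x)-2g(x).$$
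Replacing $R(v)$ by $x\in X_v$ changes $\Phi$ by $\varepsilon_R(x)-\varepsilon_R(R(v))$. The sum of $\varepsilon_R$ over $X_v$ is at most $0$ by \eqref{eq:sums}, and $\varepsilon_R(x)\ge0$ if $f(x)=0$. Therefore every optimal $R$ satisfies
\begin{equation}\label{eq:opt}
\varepsilon_R(R(v))\le0,\quad\text{with equality only if $\varepsilon_R\equiv0$ on $X_v$.}
\end{equation}
So we may assume that no optimal transversal is strictly $f$-degenerate. We will show that the configuration is then hard. Call a non-empty partial transversal $K$ \DF{dense} if $d_K(x)\ge f(x)$ for all $x\in K$.

\begin{claim}\label{cl:dense}
Let $R$ be optimal and let $K\subseteq R$ be dense. Then no strand joins $K$ and $R\sm K$, and every lift with a strand inside $K$ is contained in $K$. Moreover, $d_R(x)=f(x)$ and $o_R(x)=\iota_R(x)=g(x)$ for all $x\in K$.
\end{claim}

\begin{proof}
For $x\in K\cap X_v$ we have $g(x)\le\pi_vd_K(x)\le o_K(x)$. With \eqref{eq:opt}, this gives
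\begin{align*}
2g(K)\le2\sum_{x\in K}o_K(x)&=\sum_{x\in K}\bigl(o_K(x)+\iota_K(x)\bigr)\\
&\le\sum_{x\in K}\bigl(o_R(x)+\iota_R(x)\bigr)\le2g(K).
\end{align*}
So all these inequalities are equalities term by term, and the assertions follow.
\end{proof}

Regard $R$ as a graph whose edges are its strands. By Claim~\ref{cl:dense}, a dense subset of an optimal $R$ is a union of components of this graph. Each of these components is dense, because the strands of a lift connect it. Call $R$ \DF{extremal} if it is optimal and, subject to this, has the fewest dense components. A \DF{state} is a pair $(v,T)$ with $T=R-R(v)$, where $R$ is extremal and $R(v)$ lies in a dense component of $R$. We call $v$ the \DF{hole}. States exist by our assumption. For $v\in i(a)$, define the non-zero vector
$$\omega(a,v)=\begin{cases}(1,0)&\text{if }v=t(a),\\(0,w(a))&\text{if }v\in h(a).\end{cases}$$

\begin{claim}\label{cl:move}
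Let $(v,T)$ be a state.
\begin{itemize}
\item[\upshape(a)] Every arc $a$ with $v\in i(a)$ blocks some $x\in X_v$, and $(u,T+x-T(u))$ is a state for every $u\in i(a)\sm\{v\}$.
\item[\upshape(b)] For $x\in X_v$, the sum of $\omega(a,v)$ over the arcs $a$ that block $x$ is $(f(x),g(x))$.
\end{itemize}
\end{claim}

\begin{proof}
Let $R$ be as in the definition of a state. By Claim~\ref{cl:dense} and \eqref{eq:opt}, $\varepsilon_R\equiv0$ on $X_v$. So equality holds in \eqref{eq:sums}, and every arc incident with $v$ has a strand between $T$ and some $x\in X_v$. If $f(x)=0$, then $\varepsilon_R(x)=0$ shows that no strand joins $x$ and $T$.

Let $f(x)>0$. Then $T+x$ is optimal. A dense component of $T+x$ that avoids $x$ is a connected dense subset of $R$. By Claim~\ref{cl:dense}, it is a dense component of $R$ other than the one containing $R(v)$. As $R$ is extremal, $x$ must lie in a dense component $K$ of $T+x$, and $T+x$ is extremal too. By Claim~\ref{cl:dense}, $d_T(x)=f(x)$ and $\iota_T(x)=g(x)$, and every lift with a strand between $x$ and $T$ is contained in $K$. This proves both parts.
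\end{proof}

The step in Claim~\ref{cl:move}(a) is a \DF{move} of the hole from $v$ to $u$ along $a$. It can be undone, since $a$ afterwards blocks the old color of $u$. From now on we consider only the states that can be reached by moves from one fixed state. The hole can be moved along any path of $G(D)$, and this changes no color off the path.

For a state with hole $v$ and a block $B$ containing $v$, define $F_{B,v}:X_v\to\mathbb R^2$ by letting $F_{B,v}(x)$ be the sum of $\omega(a,v)$ over the arcs $a$ of $B$ that block $x$.

\begin{claim}\label{cl:load}
The function $F_{B,v}$ is the same for all states with hole $v$.
\end{claim}

\begin{proof}
Any two such states are joined by a sequence of excursions, in each of which the hole leaves $v$, stays in one component of $G(D)-v$, and returns. Only one block containing $v$ meets this component. So an excursion changes at most one of the functions $F_{B,v}$. Their sum is fixed by Claim~\ref{cl:move}(b), so it changes none.
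\end{proof}

Define $f_B$ on $X_v$ to be the first coordinate of $F_{B,v}$ for $v\in V(B)$, and to be zero elsewhere. Then $f=\sum_Bf_B$ by Claim~\ref{cl:move}(b). It remains to show that each $f_B$ is of type (M), (K) or (C).

Fix a block $B$, and put $G=G(B)$ and $F_v=F_{B,v}$. All vertices, arcs and holes below belong to $B$. Note that $G-v$ is connected for every $v$. Let $S_v$ be the support of $F_v$. In every state with hole $v$, this is the set of colors blocked by arcs of $B$.

\begin{claim}\label{cl:support}
For $u\ne v$, the colors that $v$ has in states with hole $u$ are exactly those in $S_v$. If $v\in i(a)$, then every color of $S_v$ lies in a lift of $a$ that is contained in $\bigcup_{u\in i(a)}S_u$. In particular, all sets $S_v$ have the same size.
\end{claim}

\begin{proof}
If the hole is moved along a path from $u$ to $v$, then the last arc used blocks the old color of $v$. So that color is in $S_v$. Conversely, let $x\in S_v$. Start with the hole at $v$, move it along an arc that blocks $x$, and then move it to $u$ inside $G-v$. Now $v$ has color $x$. If $u,v\in i(a)$, then $a$ blocks a color of $S_u$ in this state, and the corresponding lift is the unique lift of $a$ containing $x$. This proves the second assertion. The third follows because lifts are disjoint and $G$ is connected.
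\end{proof}

\begin{claim}\label{cl:hyper}
If $B$ has a hyperarc, then $f_B$ is of type {\upshape(M)}.
\end{claim}

\begin{proof}
Let $a$ be a hyperarc, and take a state with hole $v\in i(a)$. Then $a$ blocks some $x\in S_v$ by means of a lift $m$. Suppose that $S_v$ contains a color $x'\ne x$. Move the hole along an arc that blocks $x'$, and then along a shortest path in $G-v$ to the set $i(a)\sm\{v\}$, arriving at $u$. A third vertex of $i(a)$ still has its color from $m$, while $v$ has the color $x'\notin m$. No lift of $a$ contains both colors. So $a$ blocks nothing at $u$, contrary to Claim~\ref{cl:move}(a).

Thus $|S_v|=1$. By Claim~\ref{cl:support}, the sets $S_u$ are singletons and form a layer. Every arc of $B$ blocks the color of this layer at its tail, so $f_B$ is of type (M).
\end{proof}

We may now assume that $B$ is a digraph. For adjacent vertices $u$ and $v$, let $\omega_v(u)$ be the sum of $\omega(a,v)$ over all arcs between them. This vector is non-zero, and its first coordinate is $\mu(v,u)$. For $z\in S_u$, let $\lambda_v(z)$ be the function on $X_v$ whose value at $y$ is the sum of $\omega(a,v)$ over the arcs $a$ having $\{y,z\}$ as a lift. Its support $N_v(z)$ is a non-empty subset of $S_v$ by Claim~\ref{cl:support}. Every state $(v,T)$ satisfies
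\begin{equation}\label{eq:lambda}
F_v=\sum_{u\in N_G(v)}\lambda_v(T(u)).
\end{equation}
Call $y,y'\in S_v$ \DF{twins} if $\lambda_u(y)=\lambda_u(y')$ for all neighbors $u$ of $v$. The equivalence classes of this relation are the \DF{classes} at $v$.

\begin{claim}\label{cl:class}
For adjacent $u$ and $v$, there are mutually inverse bijections $Z\mapsto Z^v$ and $Y\mapsto Y^u$ between the classes at $u$ and those at $v$ such that $Z$ is linked to $Z^v$ and $\lambda_v(z)=\omega_v(u)[Z^v]$ for all $z\in Z$.
\end{claim}

\begin{proof}
Let $z\in S_u$ and $y,y'\in N_v(z)$. By Claim~\ref{cl:support}, there is a state with hole $v$ in which $u$ has color $z$. Moving the hole to $u$, we can give $v$ either of the colors $y$ and $y'$. In both resulting states, move the hole along the same arcs, avoiding $v$, to an arbitrary neighbor $u'$ of $v$. The two states still differ only at $v$, so \eqref{eq:lambda} at $u'$ gives $\lambda_{u'}(y)=\lambda_{u'}(y')$. Hence $y$ and $y'$ are twins. Conversely, a twin $y''$ of $y$ satisfies $z\in N_u(y'')$, so $y''\in N_v(z)$.

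Thus $Y=N_v(z)$ is a class. It depends only on the class $Z$ of $z$, and we put $Z^v=Y$. By symmetry, $N_u(y)=Z$ for $y\in Y$, so the two maps are inverse to each other. By Claim~\ref{cl:support}, the lifts of each arc between $u$ and $v$ match $Y$ perfectly with $Z$. Hence $|Y|=|Z|$, and $\sum_{z\in Z}\lambda_v(z)(y)=\omega_v(u)$ for $y\in Y$. The summands are equal, which gives $\lambda_v(z)=\omega_v(u)[Y]$. The first coordinates of this identity and of its counterpart at $u$ show that $Y$ and $Z$ are linked.
\end{proof}

We say that $Z$ and $Z^v$ \DF{correspond}. In a state, let $\sigma(u)$ be the class containing the color of $u$. A neighbor $u$ of the hole $v$ \DF{shows} the class $\sigma(u)^v$, and a move to $u$ gives this class to $v$. Equation \eqref{eq:lambda} now reads
\begin{equation}\label{eq:balance}
F_v=\sum_{u\in N_G(v)}\omega_v(u)\,[\sigma(u)^v].
\end{equation}
All vertices have the same number $q$ of classes. If $q=1$, then the sets $S_v$ form a layer and $f_B$ is of type (M). So let $q\ge2$. Every class at the hole is shown by some neighbor. Hence $G$ has at least three vertices and is $2$-connected.

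An induced cycle of $G$ through the hole is \DF{split} if the two neighbors of the hole on the cycle show different classes. A \DF{turn} moves the hole once around the cycle. Shifting colors around a cycle in this way goes back to Gallai \cite{Gal}; see also \cite{BSS}.

\begin{claim}\label{cl:cycle}
Let $C=v_0v_1\ldots v_{n-1}$ be an induced cycle of $G$, and take a state with hole $v_0$.
\begin{itemize}
\item[\upshape(a)] A turn interchanges the classes shown by $v_1$ and $v_{n-1}$.
\item[\upshape(b)] For $1\le k\le n-2$, the classes $\sigma(v_k)$ and $\sigma(v_{k+1})$ correspond if and only if $C$ is not split.
\item[\upshape(c)] If $C$ is split, then it stays split while the hole goes around it, and a turn changes the class of each of $v_1,\ldots,v_{n-1}$. Moreover, $\omega_{v_k}(v_{k-1})=\omega_{v_k}(v_{k+1})$ for all $k$, with indices modulo $n$.
\end{itemize}
\end{claim}

\begin{proof}
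Move the hole around $C$ repeatedly, so that it is at $v_k$ at time $k\ge0$, and let $Y_k$ be the class that $v_k$ then receives. For $1\le k\le n-1$, let $Y_{k-n}$ be the initial class of $v_k$. Let $Y_{-n}$ be the class initially shown by $v_{n-1}$. At time $k$, the vertex $v_{k-1}$ shows $Y_{k-n}$, while $v_{k+1}$ has the class $Y_{k+1-n}$ and shows $Y_k$. In particular,
\begin{equation}\label{eq:corr}
Y_k\text{ corresponds to }Y_{k+1-n}\qquad(k\ge0).
\end{equation}
The other neighbors of $v_k$ are not on $C$ and keep their classes. So by \eqref{eq:balance},
\begin{equation}\label{eq:period}
\omega_{v_k}(v_{k-1})[Y_{k-n}]+\omega_{v_k}(v_{k+1})[Y_k]=\omega_{v_k}(v_{k-1})[Y_k]+\omega_{v_k}(v_{k+1})[Y_{k+n}].
\end{equation}
Distinct classes are disjoint, and the coefficients are non-zero and non-negative. Hence \eqref{eq:period} implies $Y_{k+n}=Y_{k-n}$, and it implies that the two coefficients are equal if $Y_k\ne Y_{k-n}$. Taking $k=0$ gives (a).

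The cycle is split at time $k$ if and only if $Y_k\ne Y_{k-n}$, that is, $Y_k\ne Y_{k+n}$. By \eqref{eq:corr}, this is equivalent to $Y_{k+1-n}\ne Y_{k+1}$. So $C$ is split either at all times or never. A turn changes the class of $v_k$ from $Y_{k-n}$ to $Y_k$ for $1\le k\le n-1$, which gives (c). Finally, \eqref{eq:corr} shows that $Y_{k-n}$ corresponds to $Y_{k+1-n}$ if and only if $Y_{k-n}=Y_k$. This is (b).
\end{proof}

Call an induced cycle \DF{splittable} if it is split in some state. By Claim~\ref{cl:cycle}(c), the hole of that state can be placed at any vertex of the cycle.

\begin{claim}\label{cl:three}
If $C$ is splittable, then every vertex $z$ outside $C$ with a neighbor on $C$ has at least three neighbors on $C$.
\end{claim}

\begin{proof}
Suppose not. Then there is a path $P$ from a vertex $v$ of $C$ to $z$ that meets $C$ only in $v$, such that $z$ has exactly one neighbor on $C-v$. Indeed, if $z$ has two neighbors on $C$, take a single edge. If it has only the neighbor $u$, take a shortest path between $C-u$ and $z$ in $G-u$.

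Consider a state with hole $v$ in which $C$ is split, and the state obtained from it by a turn. Their classes differ exactly on $C-v$. This remains true when the hole is moved along $P$ to $z$ in both states. Now \eqref{eq:balance} gives two expressions for $F_z$ that differ in exactly one term, which is impossible.
\end{proof}

A splittable cycle exists. To see this, take a state with hole $v$, and a shortest path in $G-v$ between two neighbors of $v$ that show different classes. This path is induced, and none of its inner vertices is adjacent to $v$. So together with $v$ it forms a split cycle. Let $C$ be a shortest splittable cycle, and let $n$ be its length.

\case{A}{$n\ge4$.} Suppose that $G\neq C$. Then some vertex $z$ outside $C$ has a neighbor on $C$, and so at least three. These neighbors divide $C$ into paths, the shortest of which, say $P$, has length at most $n/3$. Together with $z$ it forms an induced cycle $C'$ of length at most $n/3+2<n$. Take a state in which $C$ is split and the hole is a neighbor of $z$ on $C$ outside $P$, and move the hole to $z$. By Claim~\ref{cl:cycle}(b) for $C$, adjacent vertices of $P$ have classes that do not correspond. By the same statement for $C'$, the cycle $C'$ is split. This contradicts the choice of $C$.

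Hence $G=C$. The block $B$ is uniform by Claim~\ref{cl:cycle}(c), where $r_v\ge1$ because $B$ is strongly connected. The classes $Y_k$ in the proof of Claim~\ref{cl:cycle} have period $2n$ and satisfy $Y_k\ne Y_{k+n}$. By \eqref{eq:corr} and \eqref{eq:balance}, $f_B$ is of type (C).

\case{B}{$n=3$.} Let $Q$ be a maximal clique containing $C$. Suppose that $vuu'$ is a splittable triangle in $Q$ and that $u''$ is a fourth vertex of $Q$. Take a state with hole $v$ in which $u$ and $u'$ show different classes. After a turn around $vuu'$, if necessary, $u$ and $u''$ show different classes. So $vuu''$ is splittable. Replacing one vertex at a time, we see that all triangles in $Q$ are splittable. A vertex outside $Q$ with a neighbor in $Q$ also has a non-neighbor in $Q$. It would therefore have one or two neighbors on some triangle in $Q$, contrary to Claim~\ref{cl:three}. Hence $G$ is complete, and $B$ is uniform as in Case A.

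Fix a vertex $v$, a class $Y$ at $v$, and two further vertices $u$ and $u'$. In a state with hole $v$, some neighbor shows $Y$, and by Claim~\ref{cl:cycle}(a) we may assume that $u'$ does. In the turn $v,u,u',v$, the vertex $u$ receives the class $(Y^{u'})^u$, and afterwards it shows $Y$. Hence $(Y^{u'})^u=Y^u$. So $Y$ and the classes $Y^u$ with $u\ne v$ form a layer, and the classes fall into $q$ disjoint layers. Let $n_j$ be the number of vertices of $B$ whose color is in the $j$th layer. These numbers are positive, have sum $|V(B)|-1$, and are unchanged by moves in $B$. By \eqref{eq:balance}, $f_B$ is of type (K).

Thus the configuration is hard, and this contradiction proves Theorem~\ref{thm:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A configuration on one vertex is colorable unless $f\equiv0$, in which case it is hard of type (M). So (a) and (b) are equivalent by Proposition~\ref{prop:hard}, Theorem~\ref{thm:strong} and Proposition~\ref{prop:exchange}(a). Statement (b) implies (c) by Proposition~\ref{prop:exchange}(b), and (c) applied to the empty set gives (b).
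\end{proof}

\section{Applications of Theorem \ref{thm:main}}

\subsection{Partitions of hypergraphs with additional constraints}

Under the hypothesis of Theorem~\ref{thm:SS}, we obtain two stronger conclusions.

\begin{corollary}\label{cor:hyper}
Let $H$ be a connected hypergraph with $\sum_jf_j(v)\ge d_H(v)$ for all $v$, and suppose that $(H,f)$ is not a hard pair.
\begin{itemize}
\item[\upshape(a)] For every partial $f$-partition $(U_1,\ldots,U_p)$, there is an $f$-partition $(V_1,\ldots,V_p)$ with $|V_j|\ge|U_j|$ for all $j$.
\item[\upshape(b)] There is an $f$-partition $(V_1,\ldots,V_p)$ such that, for all $j$ and all $v\in V_j$,
$$\sum_{e:\,v\in i(e)}\frac{|i(e)\cap V_j|-1}{|i(e)|-1}\le f_j(v).$$
\end{itemize}
\end{corollary}

\begin{proof}
Use the product cover of $D(H)$. Each set $V(H)\times\{j\}$ is a union of components of the cover, so (a) follows from Theorem~\ref{thm:main}(c). Part (b) is trivial for one vertex. Otherwise $\pi\equiv1$ solves \eqref{eq:pi}, and the displayed sum equals both $o_R(x)$ and $\iota_R(x)$ for $x=(v,j)$. So Theorem~\ref{thm:strong} applies.
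\end{proof}

By (a), every partial $f$-partition whose vector of sizes is maximal in the coordinatewise order covers all vertices. A lexicographically largest vector gives the theorem of \cite{SS2}. For simple graphs and $f_j(v)\in\{0,1\}$, part (a) gives the domination theorems for proper colorings in \cite{KN,BC}. Part (b) sharpens the bound $d_{H[V_j]}(v)\le f_j(v)$ of \cite{SS1}, since it also counts the edges that lie only partly in $V_j$.

\subsection{Brooks' Theorem under an out-degree condition}

The spectral radius of a digraph is that of its adjacency matrix. It is at least the minimum out-degree of any subdigraph. The next result therefore extends the theorem of \cite{Bor,BM} to digraphs with arbitrary in-degrees.

\begin{corollary}
Let $k_1,\ldots,k_p$ be positive integers with sum $k$, where $p\ge2$. Let $D$ be a digraph without parallel arcs and with maximum out-degree at most $k$. Suppose that $D$ contains no bidirected $K_{k+1}$ and, if $k=2$, no bidirected odd cycle. Then $V(D)$ has a partition $(V_1,\ldots,V_p)$ in which every non-empty $D[V_j]$ has spectral radius less than $k_j$.
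\end{corollary}

\begin{proof}
The spectral radius of a digraph is the maximum of those of its strong components. So we may assume that $D$ is strongly connected and of order at least two. Take the product cover with $f\equiv(k_1,\ldots,k_p)$. If this configuration were hard, some block $B$ would have a vertex lying in no other block, and there $f_B=f$. As $p\ge2$, the type would be (K) or (C), and $B$ would be one of the excluded subdigraphs. Hence Theorem~\ref{thm:strong} gives a partition.

Suppose that $D[V_j]$ has spectral radius $\rho\ge k_j$, and let $z\ge0$ be a right eigenvector for $\rho$. Write $o(v)$ and $\iota(v)$ for the values of $o_R$ and $\iota_R$ at $(v,j)$. Summing over the arcs $uv$ of $D[V_j]$, we get
$$\sum_{uv}\pi_u(z_u-z_v)^2=\sum_{v\in V_j}\bigl(o(v)+\iota(v)-2\rho\pi_v\bigr)z_v^2\le0.$$
So $z$ is constant on each weak component of $D[V_j]$. In a component where $z>0$, all out-degrees then equal $\rho\ge k_j$. This contradicts strict degeneracy.
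\end{proof}

\subsection{DP-colorings and bidegeneracy}

A DP-cover of a hypergraph $H$ gives a cover of $D(H)$ in which all arcs arising from one edge have the same lifts. So Theorem~\ref{thm:main} settles DP-coloring with variable degeneracy for hypergraphs. For multigraphs, our hard configurations are the constructible configurations of \cite{KSS}. For $f\equiv1$, we obtain the description of the DP-degree-colorable hypergraphs due to Schweser \cite{Sch}.

In \cite{GPR}, which contains the characterization in \cite{BSS}, one is given a weakly connected digraph $D$ and functions $f^+,f^-:V(D)\to\nato^p$ with $\sum_jf_j^+(v)\ge d^+_D(v)$ and $\sum_jf_j^-(v)\ge d^-_D(v)$. Every non-empty subset $U$ of the $j$th part must contain a vertex $v$ with $d^+_{D[U]}(v)<f_j^+(v)$ or $d^-_{D[U]}(v)<f_j^-(v)$. Let $L$ be an integer larger than all in-degrees and all values of the $f_j^-$. Form $D'$ by replacing each arc with $L$ copies and one reversed copy, and put $f=Lf^++f^-$. Then $D'$ is strongly connected, and every $f$-partition of $D'$ is a solution.

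If there is no solution, Theorem~\ref{thm:main} gives $f=\sum_Bf_B$. In a block of type (K) or (C), the number $L\mu_D(v,u)+\mu_D(u,v)$ does not depend on the neighbor $u$ of $v$. Hence neither $\mu_D(v,u)$ nor $\mu_D(u,v)$ does. As the block contains an odd cycle, all these multiplicities are equal. Division with remainder by $L$ now splits $f=\sum_Bf_B$ into decompositions of $f^+$ and $f^-$, which describe a hard pair in the sense of \cite{GPR}.

\section{Concluding remarks}

In the following statements, a cover is given by a list of all its lifts.

\begin{proposition}
For degree-feasible configurations, one can decide colorability in polynomial time and, if the answer is yes, find the transversal in Theorem~\ref{thm:main}{\upshape(c)} in polynomial time.
\end{proposition}

\begin{proof}
For the decision problem, it suffices to recognize hard configurations. In each of the three types, the lifts of an arc match the supports of $f_B$ at its vertices, and $f_B(x)/d_B^+(v)$, for $x\in X_v$, is constant on each of these lifts. So $f_B$ is determined by its values at one vertex. An end-block has a vertex at which $f_B=f$, so the only candidates for the functions $f_B$ are found by removing end-blocks one by one. The cells are singletons if $B$ has a hyperarc, and otherwise they are the sets $N_v(z)$ with $f_B(z)>0$. Thus the type can be checked directly.

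To find a coloring, we use a reduction like that in \cite{SS1}. Given $x\in X_u$ with $f(x)>0$, delete $u$ and all arcs with tail $u$. Delete each ordinary arc with head $u$; if it has a lift $\{x,y\}$, lower $f(y)$ by one, but not below zero. Remove $u$ from each hyperarc of which it is a head, and keep only the lift through $x$, if any, with $x$ deleted. The new configuration is degree-feasible, and its colorings with good orders correspond to those old ones whose order starts with $x$. So we can find a suitable first color by testing all $x$, and continue recursively. The proof of Proposition~\ref{prop:exchange}(b) then yields the dominating transversal.
\end{proof}

Inequality \eqref{eq:greedy} does not require the lifts of an arc to be disjoint. It only requires that the colors of the heads determine the color of the tail, that is, that no two lifts of an arc agree on all heads. Call such a system a \DF{weak cover}. It is natural to ask for a version of Theorem~\ref{thm:main} in this generality. The next result shows that a characterization with polynomially checkable obstructions would imply $\mathsf{NP}=\mathsf{coNP}$.

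\begin{proposition}
For weak covers, colorability is $\mathsf{NP}$-complete, even if $f\equiv1$, $|X_v|=d_D^+(v)=2$ for all $v$, and every arc has at most five heads.
\end{proposition}

\begin{proof}
A transversal with a good order is a certificate. Given a 3-CNF formula with $\ell$ clauses, take its variables and $c_1,\ldots,c_{\ell+1}$ as vertices, each with the colors $0$ and $1$. We specify an arc by the color it blocks at its tail, as a function of the colors of its heads.

Each variable has two arcs with head $c_1$, which always block $0$ and $1$, respectively. For $j\le\ell$, let $W_j$ consist of the variables of the $j$th clause, together with $c_{j-1}$ if $j>1$. Let $\tau_j=1$ if that clause is satisfied and, for $j>1$, the vertex $c_{j-1}$ has color $1$. Otherwise let $\tau_j=0$. The vertex $c_j$ has an arc with head set $W_j$ that blocks $1-\tau_j$, and an arc with head set $W_j\cup\{c_{j+1}\}$ that blocks $\tau_j$. Finally, $c_{\ell+1}$ has two arcs with head $c_\ell$. One blocks $0$, and the other blocks the color opposite to that of $c_\ell$.

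In a good order, all variables precede $c_1$. By induction on $j\le\ell$, the set $W_j$ precedes $c_j$, so $c_j$ has color $\tau_j$ and precedes $c_{j+1}$. Then $c_{\ell+1}$ can be colored only if $\tau_\ell=1$, that is, only if all clauses are satisfied. Conversely, a satisfying assignment followed by the color $1$ on $c_1,\ldots,c_{\ell+1}$ is a transversal in a good order.
\end{proof}

Two questions remain open. First, we do not obtain the linear running time that \cite{GPR} achieves for digraphs under both degree conditions. Second, we have no characterization for the intermediate case of hypergraph covers in which any two lifts of an edge differ in at least two vertices. New obstructions occur there, for example inconsistent systems of linear equations over $\mathbb F_2$ in which every variable appears twice.

\end{document}
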